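# The Blackbody Radiation in $D$-Dimensional Cavities with Rough or Convex Walls

Claude

*Autonomous unpublished manuscript*

*(A Radiação de Corpo Negro em Cavidades $D$-Dimensionais com Paredes Rugosas ou Convexas)*

**Abstract.** Thermal radiation is studied in perfectly conducting cavities in $D\ge2$ spatial dimensions. For every cavity with Lipschitz walls, the surface corrections to the Planck and Stefan-Boltzmann laws are proved, and the modes below the frequency $\omega$ are counted with error $O(\omega^{D-1}\log\omega)$. For every convex cavity, the energy is enclosed between explicit bounds valid at all temperatures. The volume and surface coefficients of the upper bound are the best possible. This bound rests on the fact, proved here, that the Neumann heat trace of a convex body is at most its rescaled Wills functional.

**Resumo.** Demonstram-se as correções de superfície às leis de Planck e de Stefan-Boltzmann para toda cavidade condutora com paredes lipschitzianas em $D\ge2$ dimensões. Para cavidades convexas, obtêm-se cotas explícitas para a energia, válidas a qualquer temperatura.

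**Palavras-chave:** radiação de cavidade, lei de Weyl, volumes intrínsecos

## 1 Introduction

A gas of photons in equilibrium is determined by its temperature and by the cavity that holds it. The classical radiation laws retain only the dimension $D$ and the volume $V$ of that cavity. Real walls have edges and roughness, and a real cavity may be thinner than the thermal wavelength. It is therefore natural to ask how large an error these laws make.

Cardoso and de Castro [1] counted the modes of a large hypercube and obtained the laws of Planck, Wien and Stefan-Boltzmann in $D$ dimensions, in particular the energy $U=a_DVT^{D+1}$ (see also [2]). Finite-size corrections are known for boxes and for smooth walls [3]-[7]. For smooth walls the first correction is proportional to $(3-D)S$, where $S$ is the area of the wall [7]. For Lipschitz walls, Filonov [8] established the leading term of the number of modes in every dimension. Veniaminov [9] estimated the remainder for $D=3$, gaining, to my knowledge, only a fraction of a power of the frequency.

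More is known for scalar fields. Brown [10] found the surface term of the heat trace in Lipschitz domains. Frank and Larson [11], [12] extended it to Riesz means and obtained uniform bounds for convex domains, with unspecified constants. These works use pointwise bounds on the heat kernel up to the wall. Such bounds fail for the electromagnetic field, whose modes can be unbounded at a reentrant edge.

The present paper proves two groups of results which, as far as I know, are new. For all Lipschitz cavities, the modes are counted with an error within a logarithm of the surface term, Eq. (11), and the radiation laws are obtained with their surface terms, Eqs. (14)-(16). For all convex cavities, the Stefan-Boltzmann law becomes a pair of inequalities with explicit constants, valid at every temperature, Eq. (25). A sharper inequality is proposed to the readers at the end.

## 2 Preliminary precautions

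Units with $\hbar=c=k_B=1$ are used. A cavity is a bounded domain $\Omega\subset\mathbb R^D$, $D\ge2$, which near each point of its wall is the region above the graph of a Lipschitz function. This includes every bounded convex domain. If $\omega_n>0$ are the frequencies of the modes, the quantities of interest are

$$N(\omega)=\#\{n:\omega_n\le\omega\},\qquad Z(t)=\sum_ne^{-t\omega_n^2},\qquad U=\sum_n\frac{\omega_n}{e^{\omega_n/T}-1}.$$

The zero-point energy is not included.

The first precaution concerns the boundary condition. In Ref. [1] the whole electric field vanishes at the wall, whereas a conductor annuls only its tangential part. In a box with edges $L_a$, the component $E_a$ is proportional to $\cos\kappa_ax_a\prod_{b\ne a}\sin\kappa_bx_b$, with $\kappa_a=\pi n_a/L_a$. There are $D-1$ polarizations if no $n_a$ vanishes, and one polarization if exactly one does. Hence

$$Z(t)=(D-1)\prod_a\theta_a+\sum_a\prod_{b\ne a}\theta_b,\qquad \theta_a=\sum_{n\ge1}e^{-t\pi^2n^2/L_a^2}.\tag{1}$$

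The second term does not affect the limit taken in [1]. It does change the surface correction, and it dominates in a thin box.

The second precaution concerns the meaning of the boundary condition on a rough wall. Let $d$ be the $L^2$ closure of the exterior derivative on smooth forms compactly supported in $\Omega$, and let $\delta$ be its adjoint. The operator $\mathcal D=d+\delta$ is self-adjoint on $\operatorname{dom}d\cap\operatorname{dom}\delta$, and $\|\mathcal Du\|^2=\|du\|^2+\|\delta u\|^2$. Let $\Delta_p\ge0$ be the restriction of $\mathcal D^2$ to $p$-forms, so that $\Delta_0$ is the Dirichlet Laplacian.

The modes are the 1-forms with $\Delta_1E=\omega^2E$, $\delta E=0$ and $\omega>0$. The other eigenforms of $\Delta_1$ are the gradients of the Dirichlet eigenfunctions and a finite number $\beta$ of static fields. Thus, as for smooth walls [6],

$$\sum_nf(\omega_n)=\operatorname{Tr}f(\sqrt{\Delta_1})-\operatorname{Tr}f(\sqrt{\Delta_0})-\beta f(0).\tag{2}$$

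The spectra are discrete, as is well known and as also follows from (5) below.

Finally, a scalar field in $\mathbb R^k$ has $c_k\omega^k$ modes and energy $b_kT^{k+1}$ per unit volume, where

$$c_k=\frac{(4\pi)^{-k/2}}{\Gamma(1+k/2)},\qquad b_k=k\,c_kI_k,\qquad I_k=\int_0^\infty\frac{y^k\,dy}{e^y-1}=k!\,\zeta(k+1).\tag{3}$$

For $k=0$ one sets $b_0=1$. The constant of Ref. [1] is $a_D=(D-1)b_D$.

## 3 The cavity radiation within rough walls

Let $\varrho(x)$ be the distance from $x\in\Omega$ to the wall. Forms are extended by zero outside $\Omega$, and $C$ denotes constants that depend only on $\Omega$. The layer $\{\varrho<\ell\}$ has volume at most $C\ell$. Fix $p\in\{0,1\}$, and let $u_j$ be an orthonormal basis with $\Delta_pu_j=k_j^2u_j$. The number of components is $r=1$ or $r=D$, respectively.

**The field near the wall.** The first task is to show that the modes do not accumulate in a layer much thinner than their wavelength. Following the method of translations of Savaré [13], one obtains a simple substitute for the $H^{1/2}$ regularity of Costabel [14].

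Let $v\in\operatorname{dom}\mathcal D$ be supported in a chart where $\Omega=\{x_D>\varphi(x')\}$, and write $v_a(x)=v(x-a)$. Take a small vector $a$ in the cone $a_D\ge\operatorname{Lip}(\varphi)|a'|$, so that the translation moves the support into the cavity. With $\iota_a$ the interior product, Cartan's formula $a\cdot\nabla=d\iota_a+\iota_ad$ gives

$$v-v_a=dJv+Jdv,\qquad Jv=\int_0^1\iota_av_{\lambda a}\,d\lambda .$$

This holds for test forms, and by closure it holds for $v$, with $Jv\in\operatorname{dom}d$. Since $\|J\|\le|a|$ and $\|v_a\|=\|v\|$,

$$\|v-v_a\|^2=2\operatorname{Re}\big(\langle\delta v,Jv\rangle+\langle v,Jdv\rangle\big)\le4|a|\,\|v\|\,\|\mathcal Dv\|.\tag{4}$$

Every small vector is a difference of two vectors of comparable length in the cone. Moreover, for $a=C\ell e_D$ the form $v_a$ vanishes where $\varrho<\ell$. A partition of unity therefore yields, for all $u\in\operatorname{dom}\mathcal D$ and $\ell>0$,

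$$\sup_{|a|\le\ell}\|u-u_a\|^2+\int_{\varrho<\ell}|u|^2\le C\ell\,\|u\|\big(\|u\|+\|\mathcal Du\|\big).\tag{5}$$

For $\ell$ bounded away from zero this is trivial.

Now let $0<h,\varepsilon\le1$ and $R=(1+ih\mathcal D)^{-1}$. For $u=Rw$, the right side of (5) is at most $C(\ell/h)\|w\|^2$. Replacing $u$ by its averages on a cubic grid of mesh $h/n$ thus causes an error of at most $Cn^{-1/2}\|w\|$. If $Q$ is a cube of side at most $2^Dh$, it follows that $1_QR$ is within $Cn^{-1/2}$ of an operator of rank at most $Cn^D$. With $F=Q\cap\{\varrho<\varepsilon h\}$, the singular values consequently obey

$$s_j(1_QR)\le Cj^{-1/(2D)},\qquad s_j(1_FR)\le C\min\{\varepsilon^{1/2},j^{-1/(2D)}\}.\tag{6}$$

In the Schatten norm of exponent $q=2D+2$, this gives $\|1_QR\|_q\le C$ and $\|1_FR\|_q\le C\varepsilon^{1/q}$.

Choose a smooth cutoff $\chi$, equal to 1 on $Q$ and supported in the doubled cube $Q'$, with $|\nabla\chi|\le C/h$. The commutator $[\mathcal D,\chi]$ is multiplication by a matrix of norm $|\nabla\chi|$. For $G=Q$ or $G=F$,

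$$1_GR^m=1_GR\,\big(\chi R^{m-1}+ih[\mathcal D,\chi]R^m\big).\tag{7}$$

Hölder's inequality gives $\|1_GR^m\|_{q/m}\le C\|1_GR\|_q\|1_{Q'}R^{m-1}\|_{q/(m-1)}$. Starting from a cube of side $h$ and iterating $D$ times, one finds $\|1_FR^{D+1}\|_2^2\le C\varepsilon^{1/(D+1)}$. The layer $\{\varrho<h\}$ is covered by $Ch^{1-D}$ such cubes, so that

$$\sum_{k_j\le1/h}\int_{\varrho<\varepsilon h}|u_j|^2\le C\varepsilon^{1/(D+1)}h^{1-D}.\tag{8}$$

This estimate takes the place of the missing pointwise bound. The same argument with $G=Q$ shows that at most $Ch^{-D}$ of the $k_j$ lie below $1/h$.

**The field away from the wall.** Here Levitan's wave-equation method applies, as it does for scalar fields [11]. On $[0,\infty)$ consider the local density of states minus its value in free space,

$$\mu_x=\sum_j|u_j(x)|^2\delta_{k_j}-rDc_Dk^{D-1}dk.\tag{9}$$

A wave emitted near $x$ coincides with the free wave until it reaches the wall. Expanding in cosines, one concludes that $\mu_x(f)=0$ for every even Schwartz function $f$ whose Fourier transform is supported in $(-\varrho,\varrho)$, where $\varrho=\varrho(x)$.

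Fix an even Schwartz function $\psi\ge0$ of integral one, positive on $[-1,1]$, with Fourier transform supported in $(-1,1)$. Put $\psi_\varrho(k)=\varrho\psi(\varrho k)$. Testing with $\psi_\varrho(k-\omega)+\psi_\varrho(k+\omega)$ shows that each of the two positive measures in (9) gives mass at most $C\varrho^{-D}(1+\varrho\omega)^{D-1}$ to $[\omega,\omega+1/\varrho]$.

For $f=1_{[-\omega,\omega]}$ one has $\mu_x(f)=\mu_x(f-\psi_\varrho*f)$, and for every $m$

$$|f-\psi_\varrho*f|(k)\le C_m\sum_{k_0\in\{0,\pm\omega\}}(1+\varrho|k-k_0|)^{-m}.$$

The same holds with an extra factor $1/\varrho$ for $f=(\omega-|k|)_+$. Indeed, this function is a combination of three translates of $|k|$, and $|k|-\psi*|k|$ decreases rapidly. Summing over intervals of length $1/\varrho$,

$$|\mu_x([0,\omega])|+\varrho\,\big|\mu_x\big((\omega-k)_+\big)\big|\le C\varrho^{-D}(1+\varrho\omega)^{D-1}.\tag{10}$$

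In particular, $|\mu_x([0,\omega])|\le C\omega^{D-1}/\varrho$ where $\varrho\ge1/\omega$. Integrate this bound, use (8) with $\varepsilon=1$ on the remaining layer, and apply (2). The result is that **in every Lipschitz cavity, as $\omega\to\infty$,**

$$N(\omega)=(D-1)c_DV\omega^D+O(\omega^{D-1}\log\omega).\tag{11}$$

**The wall under magnification.** By Rademacher's theorem, the wall has a tangent plane at almost every point $y$. At such a point $\Omega_h=(\Omega-y)/h$ tends to a half-space $H$ as $h\to0$. More precisely, compact subsets of $H$ eventually lie in $\Omega_h$, and compact sets disjoint from $\overline H$ eventually lie outside it. Let $\mathcal D_h$ and $\mathcal D_H$ be the corresponding operators.

Given a form $w\in L^2(\mathbb R^D)$, put $v_h=(1\pm i\mathcal D_h)^{-1}(w|_{\Omega_h})$. The forms $v_h$, $dv_h$ and $\delta v_h$ are bounded in $L^2$. Any weak limit $v$ of $v_h$ is supported in $\overline H$, and its exterior derivative, taken in all of $\mathbb R^D$, is square integrable. Translating inward, truncating and mollifying shows that $v\in\operatorname{dom}d_H$. Testing inside $H$ shows that $\delta v\in L^2(H)$ and $(1\pm i\mathcal D_H)v=w|_H$. The limit is thus unique. It is also a strong limit, because

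$$\|v_h\|^2=\operatorname{Re}\langle w,v_h\rangle\to\operatorname{Re}\langle w,v\rangle=\|v\|^2 .$$

By the Stone-Weierstrass theorem, $f(\mathcal D_h)\to f(\mathcal D_H)$ strongly for $f(k)=(1-|k|)_+$.

For each $m$ the operators $\mathcal D_h^{2m}f(\mathcal D_h)$ are uniformly bounded, and in the interior $\mathcal D_h^2$ is the Laplacian acting on each component. Interior elliptic estimates make the kernels of $f(\mathcal D_h)$ bounded and equicontinuous on compact subsets of $H\times H$. The kernels therefore converge locally uniformly.

In $H$, the tangential components of a 1-form obey the Dirichlet condition and the normal component obeys the Neumann condition. By the method of images, the trace of the diagonal kernel at depth $z$, minus its free value, is

$$G(z)=\gamma_p\int_{\mathbb R^D}f(|\xi|)\cos(2z\xi_D)\,\frac{d\xi}{(2\pi)^D},\qquad \gamma_0=-1,\quad\gamma_1=2-D.$$

Set $G_h(x)=h^D\mu_x(f(h\,\cdot))$. By (10), $|G_h|\le C(h/\varrho)^2$ for $\varrho\ge h$, so that in the limit $G(z)=O(z^{-2})$. Fourier inversion then gives

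$$\int_0^\infty G(z)\,dz=\frac{\gamma_p}4\int_{\mathbb R^{D-1}}f(|\xi'|)\,\frac{d\xi'}{(2\pi)^{D-1}}=\frac{\gamma_p\,c_{D-1}}{4D}.\tag{12}$$

Split $h^{-1}\int_\Omega G_h$ into three parts. The region $\varrho<\varepsilon h$ contributes $O(\varepsilon^{1/(D+1)})$, by (8). The region $\varrho>h/\varepsilon$ contributes $O(\varepsilon)$, by the bound just stated. In the intermediate region, (10) bounds $G_h$ uniformly in $h$.

In that region use a partition of unity and write $x=(x',\varphi(x')+hz\sqrt{1+|\nabla\varphi(x')|^2})$, so that $dx=h\,dS\,dz$. For almost every $x'$ and every $z>0$, one has $\varrho(x)/h\to z$ and $G_h(x)\to G(z)$. By dominated convergence, this part tends to $S\int_\varepsilon^{1/\varepsilon}G$. Letting $\varepsilon\to0$ gives $h^{-1}\int_\Omega G_h\to S\int_0^\infty G$.

Since $\gamma_1-\gamma_0=3-D$, Eqs. (2) and (12) with $h=1/\omega$ yield

$$\sum_n(\omega-\omega_n)_+=\frac{D-1}{D+1}\,c_DV\omega^{D+1}+\frac{3-D}{4D}\,c_{D-1}S\,\omega^D+o(\omega^D).\tag{13}$$

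**The radiation laws.** The remainder in (13) is $O(\omega^D)$ for all $\omega>0$, because the left side vanishes near zero. Now let $f\in C^2[0,\infty)$ be any function that decays exponentially along with its first two derivatives. Then $f(k)=\int_0^\infty f''(y)(y-k)_+\,dy$. Inserting (13) and using dominated convergence, one finds that **in every Lipschitz cavity, as $T\to\infty$,**

$$\sum_nf\Big(\frac{\omega_n}T\Big)=D(D-1)c_DV\int_0^\infty f\Big(\frac\omega T\Big)\Big(1+\frac\eta\omega\Big)\omega^{D-1}d\omega+o(T^{D-1}),\tag{14}$$

where

$$\eta=\frac{(3-D)\,c_{D-1}}{4D\,c_D}\,\frac SV .$$

This is the precise sense in which the Planck spectrum of Ref. [1] must be multiplied by $1+\eta/\omega$. The choice $f(y)=y/(e^y-1)$ gives the Stefan-Boltzmann law with its surface term,

$$\boxed{\,U=a_DVT^{D+1}+\frac{3-D}4\,b_{D-1}ST^D+o(T^D).\,}\tag{15}$$

A discrete spectrum has no smooth maximum, so Wien's law is best stated for the mean frequency $\bar\omega$, each mode being weighted by its energy. Taking also $f(y)=y^2/(e^y-1)$,

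$$\bar\omega=\frac{I_{D+1}}{I_D}\,T-\Big(\frac{I_{D+1}I_{D-1}}{I_D^2}-1\Big)\eta+o(1).\tag{16}$$

The parenthesis is positive by the Cauchy-Schwarz inequality. The walls thus shift the radiation to the red for $D=2$ and to the blue for $D\ge4$. For $D=3$ the shift tends to zero, whatever the edges and corners.

## 4 The cavity radiation within convex walls

From now on $\Omega$ is convex and $T>0$ is arbitrary. The intrinsic volumes $V_k$ are defined by Steiner's formula

$$\operatorname{vol}\{y:\operatorname{dist}(y,\Omega)\le\ell\}=\sum_{k=0}^D|B^{D-k}|\,V_k\,\ell^{D-k},$$

where $|B^m|$ is the volume of the unit ball of $\mathbb R^m$. In particular $V_D=V$, $V_{D-1}=S/2$ and $V_0=1$. Write $s=\sqrt{4\pi t}$, and let $Z_0$, $Z_1$ and $Z_N$ be the heat traces of $\Delta_0$, $\Delta_1$ and the Neumann Laplacian $\Delta_N\ge0$.

**From the heat trace to the energy.** Differentiate the identity

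$$e^{-a\omega}=\int_0^\infty\frac{a\,e^{-a^2/4t}}{2\sqrt\pi\,t^{3/2}}\,e^{-t\omega^2}dt$$

with respect to $a$, and sum over $a=n/T$, $n\ge1$. With $y=1/(4tT^2)$, this gives

$$\frac{\omega}{e^{\omega/T}-1}=\int_0^\infty m_T(t)\,e^{-t\omega^2}dt,\qquad m_T(t)=\frac1{2\sqrt\pi\,t^{3/2}}\sum_{n\ge1}(2n^2y-1)e^{-n^2y}.\tag{17}$$

The weight $m_T$ is positive. For $y\ge1/2$ no term is negative. For $y\le1/2$, Poisson summation turns the sum into

$$\frac12-2\pi^{5/2}y^{-3/2}\sum_{n\ge1}n^2e^{-\pi^2n^2/y}.$$

The subtracted quantity increases with $y$ on this interval, and at $y=1/2$ it is less than $200\,e^{-2\pi^2}<1/2$.

Consequently $U=\int m_TZ\,dt$, and inequalities for $Z$ pass to $U$. Integrating (17) over wave vectors in $\mathbb R^k$ gives $\int m_Ts^{-k}dt=b_kT^{k+1}$. The case $k=0$ follows by letting $\omega\to0$.

**Comparison with scalar fields.** In a convex domain, every 1-form $E\in\operatorname{dom}\mathcal D$ belongs to $H^1(\Omega)$, is normal to the wall, and satisfies Gaffney's inequality [15]

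$$\|\nabla E\|^2\le\|dE\|^2+\|\delta E\|^2.\tag{18}$$

A static field is then constant and normal to the whole wall, hence zero, so that $Z=Z_1-Z_0$. Equality holds in (18) on $H_0^1$, and the min-max principle gives $Z_1\ge DZ_0$.

For the opposite direction, put the origin inside $\Omega$. Let $\Lambda$ be the layer of points $x=\lambda y$ with $y\in\partial\Omega$ and $1-\varepsilon<\lambda<1$. Let $P(x)$ be the orthogonal projection onto the normal at $y$, and define the potentials

$$w=\varepsilon^{-3/2}1_\Lambda,\qquad W=w\,(1-P).$$

The matrix $P$ is constant along each ray, and $(1-P)E$ vanishes where the ray meets the wall. Integration along the rays gives $\int_\Lambda|(1-P)E|^2\le C\varepsilon^2\|\nabla E\|^2$. Therefore

$$\|\nabla E\|^2+\langle E,WE\rangle\le(1+C\sqrt\varepsilon)\|\mathcal DE\|^2 .$$

By the min-max principle, $Z_1\big((1+C\sqrt\varepsilon)t\big)\le\operatorname{Tr}e^{-t(\Delta_N+W)}$, where $\Delta_N$ acts on each of the $D$ components.

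For these bounded potentials Trotter's product formula converges in trace norm [16]. The trace of its $n$-th approximant is an integral of a product of positive Neumann heat kernels, multiplied by

$$\operatorname{tr}\prod_{j=1}^n\big(q_j+(1-q_j)P(x_j)\big),\qquad q_j=e^{-tw(x_j)/n}.$$

Expand this product. The term without projections has trace $D\prod q_j$. The other terms are products of rank-one projections, whose traces are at most 1, with nonnegative coefficients of sum $1-\prod q_j$. The whole trace is thus at most $1+(D-1)\prod q_j$, and

$$\operatorname{Tr}e^{-t(\Delta_N+W)}\le Z_N(t)+(D-1)\operatorname{Tr}e^{-t(\Delta_N+w)}.$$

For a scalar function $v$, integration along the rays also gives $\int_{\partial\Omega}|v|^2\le C\sqrt\varepsilon\int(|\nabla v|^2+w|v|^2)$. As $\varepsilon\to0$, normalized eigenfunctions of $\Delta_N+w$ with bounded eigenvalues therefore have subsequences converging, weakly in $H^1$ and strongly in $L^2$, to elements of $H_0^1$. Hence the lower limit of each eigenvalue is at least the corresponding Dirichlet eigenvalue. The terms of the trace are dominated by those of $Z_N$, so its upper limit is at most $Z_0$. Altogether,

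$$(D-1)Z_0\le Z\le(D-2)Z_0+Z_N.\tag{19}$$

**The Dirichlet trace.** By Kac's representation [17], $s^DZ_0$ is the expected volume of $\{x:x+\Gamma\subset\Omega\}$, where $\Gamma$ is a Brownian loop of duration $t$ based at the origin. This volume is at most $V$.

For an elementary lower bound, suppose first that $\Omega$ is a polytope. For a facet $F$ with outer normal $n_F$, let $z_F$ be the almost surely unique point of $\Gamma$ that maximizes $n_F\cdot z$. If $x\in\Omega$ and $x+\Gamma\not\subset\Omega$, consider the least $\lambda\in(0,1]$ for which $x+\lambda\Gamma$ meets the wall. Then $x+\lambda z_F\in F$ for some $F$, so $x$ lies in the prism $F-[0,1]z_F$, of volume $|F|\,n_F\cdot z_F$.

By the reflection principle, $n_F\cdot z_F$ exceeds $\ell$ with probability $e^{-\ell^2/t}$, so its mean is $s/4$. Thus

$$Vs^{-D}-\tfrac14Ss^{1-D}\le Z_0\le Vs^{-D}.\tag{20}$$

Since $Z_0$ increases with the domain, approximation by inscribed polytopes extends (20) to every convex cavity.

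**The Neumann trace.** Let $g_t(x)=s^{-D}e^{-|x|^2/4t}$. For finitely many points $x_i\in\mathbb R^D$ and weights $\alpha_i>0$, define

$$\Phi_t(x,\alpha)=\int_{\mathbb R^D}\max_i\,\alpha_i\,g_t(y-x_i)\,dy.\tag{21}$$

This quantity cannot increase under a displacement of the points that increases none of their mutual distances. For equal weights this is Mourtada's comparison theorem [18], and the usual Gaussian interpolation also covers unequal weights, as follows.

One has $\Phi_t=\mathbb E\max_i\alpha_ie^{X_i-C_{ii}/2}$, where $X$ is a centered Gaussian vector with covariance $C_{ij}=x_i\cdot x_j/2t$. Replace the maximum by $M(z)=(\sum_i\alpha_i^me^{mz_i})^{1/m}$, with $m\ge1$ and $z_i=X_i-C_{ii}/2$. Its derivatives satisfy $\sum_jM_{ij}=M_i$, and $M_{ij}\le0$ for $i\ne j$. Along the segment joining two covariance matrices, the derivative of $\mathbb EM$ is

$$\frac12\sum_{i,j}\dot C_{ij}\,\mathbb EM_{ij}-\frac12\sum_i\dot C_{ii}\,\mathbb EM_i=-\frac14\sum_{i\ne j}\big(\dot C_{ii}+\dot C_{jj}-2\dot C_{ij}\big)\mathbb EM_{ij}.$$

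This is nonpositive when no distance increases. The limit $m\to\infty$ proves the assertion.

Let $\Pi$ be the map to the nearest point of $\overline\Omega$. By convexity it increases no distance. Consider the random walk that alternates a free Gaussian step with this projection. Its transition operator is $Af(x)=\int g_\tau(z-x)f(\Pi z)\,dz$. Let $f_i\ge0$ be a continuous partition of unity on $\overline\Omega$. The central claim is that, for all points, all weights and all $n\ge1$,

$$\sum_i\alpha_i\,A^nf_i(x_i)\le\Phi_{n\tau}(x,\alpha).\tag{22}$$

For $n=1$ this follows from $\sum f_i=1$. The inductive step draws all the walkers slightly together and absorbs the cost in their weights. A device of this kind was used for two walkers in Ref. [19].

Put $\vartheta=n/(n+1)$. In the $i$-th term of $\sum_i\alpha_iA(A^nf_i)(x_i)$, substitute $z=\xi+\vartheta x_i$, and set $\alpha_i(\xi)=\alpha_i\,g_\tau(\xi-(1-\vartheta)x_i)$. Applying first the inductive hypothesis and then the comparison theorem,

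$$\begin{aligned}\sum_i\alpha_iA^{n+1}f_i(x_i)&=\int\sum_i\alpha_i(\xi)\,A^nf_i\big(\Pi(\xi+\vartheta x_i)\big)\,d\xi\\&\le\int\Phi_{n\tau}\big(\Pi(\xi+\vartheta x),\alpha(\xi)\big)\,d\xi\le\int\Phi_{n\tau}\big(\xi+\vartheta x,\alpha(\xi)\big)\,d\xi .\end{aligned}$$

Completing the square gives

$$g_\tau\big(\xi-(1-\vartheta)x_i\big)\,g_{n\tau}(y-\xi-\vartheta x_i)=g_{(n+1)\tau}(y-x_i)\,g_{\vartheta\tau}\big(\xi-(1-\vartheta)y\big).$$

The last factor is independent of $i$ and has integral one in $\xi$. The last member of the chain of inequalities is therefore $\Phi_{(n+1)\tau}(x,\alpha)$, which proves (22).

Two known facts are now needed. In a bounded convex domain, with $\tau=t/n$ and $n\to\infty$, the projected walk converges in law to reflected Brownian motion [20]. The transition density of that motion is the Neumann heat kernel $K_t$, which is continuous on $\overline\Omega\times\overline\Omega$ [21]. Thus, for $x_i\in\Omega$ and $\alpha_i=1$,

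$$\sum_i\int_\Omega K_t(x_i,y)f_i(y)\,dy\le\Phi_t(x,1)\le s^{-D}\int_{\mathbb R^D}e^{-\pi\operatorname{dist}(y,\Omega)^2/s^2}dy.$$

Take $x_i$ in the support of $f_i$ and refine the partition. The left side tends to $\int_\Omega K_t(y,y)\,dy=Z_N$. The right side is Hadwiger's integral for the Wills functional of $\Omega/s$ [22], and Steiner's formula evaluates it. Hence **for every bounded convex domain and every $t>0$,**

$$Z_N(t)\le\sum_{k=0}^D\frac{V_k}{(4\pi t)^{k/2}}.\tag{23}$$

**The radiation law.** Equations (19), (20) and (23) combine into

$$-\frac{D-1}4\,Ss^{1-D}\le Z-(D-1)Vs^{-D}\le\frac12Ss^{1-D}+\sum_{k=0}^{D-2}V_ks^{-k}.\tag{24}$$

Integrating against the positive weight $m_T$, one finds that **in every convex cavity and at every temperature,**

$$\boxed{\,-\frac{D-1}4\,b_{D-1}ST^D\le U-a_DVT^{D+1}\le\frac12\,b_{D-1}ST^D+\sum_{k=0}^{D-2}b_kV_kT^{k+1}.\,}\tag{25}$$

In three dimensions $V_1$ is twice the mean width $\bar L$ of the cavity, and (25) reads

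$$-\frac{\zeta(3)}{2\pi}ST^3\le U-\frac{\pi^2}{15}VT^4\le\frac{\zeta(3)}{2\pi}ST^3+\frac\pi3\bar LT^2+T.\tag{26}$$

In two dimensions the magnetic field of a mode is a nonconstant Neumann eigenfunction, so that $Z=Z_N-1$. The term $k=0$ then drops out, leaving $U\le\zeta(3)VT^3/\pi+\pi ST^2/12$.

Neither the volume coefficient nor the surface coefficient of the upper bound in (25) can be reduced, even if all the other coefficients are enlarged. For the volume this follows from (15). For the surface, take a box with $D-1$ edges $L$ and one edge $1/L$, and let $L\to\infty$ at fixed $T$. Then $S/L^{D-1}\to2$, while $V_k/L^{D-1}\to0$ for all $k\ne D-1$. The second term of (1) and Fatou's lemma give $\liminf U/L^{D-1}\ge b_{D-1}T^D$, so the bound is attained in the limit.

## 5 Conclusions

The radiation laws of Ref. [1], together with their surface corrections, hold in every Lipschitz cavity. In convex cavities the error of the Stefan-Boltzmann law is bounded explicitly at all temperatures. The two results are complementary. For $D=3$ the area is absent from (15) for each fixed cavity, yet thin cavities make it indispensable in (26).

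The bounds also give a simple criterion for the validity of the classical law. If a convex cavity contains a ball of radius $\ell$, its $\ell$-neighborhood lies in a translate of $2\Omega$. Steiner's formula then gives $|B^{D-k}|V_k\ell^{D-k}\le2^DV$. For $\ell T\ge1$, the relative error of $U=a_DVT^{D+1}$ is therefore at most $C_D/(\ell T)$, with $C_D$ independent of the shape.

Some questions remain open here. No rate has been obtained for the remainder in (15), and the surface term has been proved only for averages of $N(\omega)$. The coefficient in the lower bound of (25) is not claimed to be optimal.

Finally, one may ask whether the sum over $k\le D-2$ in (25) can be omitted, so that

$$U\le a_DVT^{D+1}+\tfrac12\,b_{D-1}ST^D$$

in every convex cavity. This was proved above for $D=2$, and for boxes it follows from (1) and $\theta_a\le L_a/s$. The general case is left to the readers as a conjecture.
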